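\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\title[A short proof of the Gauss-Bonnet formulas for fronts]{%
  A short proof of the Gauss-Bonnet formulas\\ for wave fronts with peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{maintheorem}{Theorem}
 \renewcommand{\themaintheorem}{\Alph{maintheorem}}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}
\begin{abstract}
Let $M^2$ be a closed oriented $2$-manifold with a coherent tangent
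bundle $\psi\colon TM^2\to\E$, the intrinsic model of a wave front.
Saji, Umehara and Yamada proved two Gauss-Bonnet formulas for such a
bundle when its singular points are $A_2$-points and peaks.
We give a short proof of their theorem.
The complex linear part of $\psi$ stays invertible up to the singular
set, and this reduces both formulas to the classical Gauss-Bonnet theorem
for an auxiliary Riemannian metric.
Neither a formula for singular triangles nor a triangulation adapted to
the singular set is needed.
\end{abstract}
\maketitle

\section*{Introduction}
Let $M^2$ be a compact oriented $2$-manifold without boundary.
A {\em wave front\/} is a smooth map $f\colon M^2\to\R^3$ with a smooth
unit normal $\nu$ for which $(f,\nu)$ is an immersion.
The sign of $\det(f_u,f_v,\nu)$ divides $M^2$ into two open sets
$M_+$, $M_-$ and the singular set $\Sigma$.
For fronts with only cuspidal edges and swallowtails, Gauss-Bonnet
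formulas go back to Langevin-Levitt-Rosenberg \cite{LLR} and
Kossowski \cite{K}.
Saji, Umehara and Yamada \cite{SUY1,SUY2} extended them to the possibly
degenerate corank one singular points called {\em peaks}, in the form
\begin{align}
 \frac1{2\pi}\int_{M^2}K\,d\hat A
   &=\chi(M_+)-\chi(M_-)+\#P_+-\#P_-,\tag{1}\label{eq:signed}\\
 2\pi\chi(M^2)&=\int_{M^2}K\,dA+2\int_\Sigma\kappa_s\,d\tau.
   \tag{2}\label{eq:unsigned}
\end{align}
Here $d\hat A$ and $dA$ are the signed and unsigned area forms,
$\kappa_s$ is the singular curvature, and $P_\pm$ are the sets of positive
and negative peaks
(see Sections~\ref{sec:setting} and \ref{sec:peak}).

A proof is sketched in \cite{SUY1} and carried out, for arbitrary coherent
tangent bundles, in \cite{SUY2}.
It rests on a local formula for triangles in the degenerate first
fundamental form \cite[Theorem 3.3]{SUY2}.
That formula is reached through six lemmas, which treat the positions of
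a triangle relative to $\Sigma$ by subdivision and successive
approximation, and is then summed over a suitable triangulation.
The extension to surfaces with boundary by Domitrz and Zwierzy\'nski
\cite{DZ} relies on the same local formula.
A different proof of \eqref{eq:signed}, by the Poincar\'e-Hopf theorem, is
given in \cite{SUY4}; on surfaces it allows no peaks other than intrinsic
swallowtails, and it does not give \eqref{eq:unsigned}.

In this paper, we prove both formulas under the hypotheses of \cite{SUY2}
(Theorem~\ref{thm:B}), together with the angle relations at a peak
(Theorem~\ref{thm:A}).
We fix a Riemannian metric $g$ and observe that its curvature form differs
from $K\,d\hat A$ by the derivative of an explicit $1$-form which is smooth
near all of $M_+\cup\Sigma$, {\em peaks included\/}
(Lemma~\ref{lem:theta}).
We then apply the classical Gauss-Bonnet theorem for $g$ to
$M_+\cup\Sigma$ with a small rectangle removed around each peak.
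The peak terms come from the right angles of the rectangles.

This argument, in Section~\ref{sec:half}, replaces Section~3 of
\cite{SUY2} and the triangulation.
The elementary description of a peak in Section~\ref{sec:peak} and the
final count in Section~\ref{sec:proof} follow the ideas of \cite{SUY2},
and are proved here in full.
Our tools are not new.
Comparing two connections through their difference is the basic step of
Chern-Weil theory.
Splitting a differential into complex linear and antilinear parts is
standard for maps between surfaces (see, e.g., \cite{EW}).
Rectangles are removed around the tangency points of almost-Riemannian
surfaces in \cite{ABCGS}.

\section{Coherent tangent bundles and the singular curvature}
\label{sec:setting}

\begin{definition}[\cite{SUY2}]
 A {\em coherent tangent bundle\/} over $M^2$ consists of an oriented
 vector bundle $\E$ of rank $2$, a metric $\inner{~}{~}$ and a metric
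 connection $D$ on $\E$, and a homomorphism $\psi\colon TM^2\to\E$, such
 that
 \begin{equation}\label{eq:coherent}
   D_X\psi(Y)-D_Y\psi(X)=\psi([X,Y])
 \end{equation}
 for all vector fields $X$, $Y$.
\end{definition}

For a front, one takes $\E=\nu^\perp$ and $\psi=df$.
Let $J$ be the rotation of $\E$ by $\pi/2$.
In positively oriented coordinates $(u,v)$, put
$\psi_u=\psi(\partial_u)$, $\psi_v=\psi(\partial_v)$ and
\[
  \lambda=\inner{J\psi_u}{\psi_v},\qquad
  d\hat A=\lambda\,du\wedge dv,\qquad dA=|\lambda|\,du\wedge dv .
\]
The sets $M_+$, $M_-$ and $\Sigma$ are given by $\lambda>0$, $\lambda<0$
and $\lambda=0$, respectively.
Vectors in the kernel of $\psi$ are called {\em null}.
A point of $\Sigma$ is an {\em $A_2$-point\/} if $d\lambda(\eta)\neq0$ for
some null vector $\eta$.
Near such a point, $\Sigma$ is a smooth curve which separates $M_+$ from
$M_-$; along it, $\psi$ has rank one and the null direction is transversal
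to $\Sigma$.

For a nowhere vanishing section $\xi$ of $\E$, on an open set or along a
curve, we consider the $1$-form
$\rho(\xi):=\inner{D\xi}{J\xi}/|\xi|^2$.
Since $D$ commutes with $J$,
\begin{equation}\label{eq:rotate}
  \rho\bigl(r(\cos\phi\,\xi+\sin\phi\,J\xi)\bigr)=\rho(\xi)+d\phi
\end{equation}
for all functions $r\ne0$ and $\phi$.
By \eqref{eq:coherent}, on $M^2\setminus\Sigma$ the map $\psi$ identifies
$D$ with the Levi-Civita connection of $ds^2:=\psi^*\inner{~}{~}$.
If $K$ is the Gaussian curvature of $ds^2$, the structure equation reads
\begin{equation}\label{eq:structure}
  d\rho(\xi)=-K\,d\hat A .
\end{equation}
Thus $K\,d\hat A$ extends smoothly to $M^2$ as the curvature form of $D$.
Its integral is $2\pi\chi^{}_\E$, where $\chi^{}_\E$ is the Euler number
of $\E$.

Let $\gamma$ be a regular curve of $A_2$-points,
{\em oriented so that $M_+$ lies on its left}, and let
$d\tau=|\psi(\dot\gamma)|\,dt$.
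The {\em singular curvature\/} $\kappa_s$ is defined by
\begin{equation}\label{eq:kappa}
   \kappa_s\,d\tau=\rho\bigl(\psi(\dot\gamma)\bigr).
\end{equation}
(For this orientation, the sign factor in the definition in \cite{SUY2}
equals $+1$.)
Reversing the orientation of $\E$ exchanges $M_+$ and $M_-$.
It reverses both $J$ and the direction of $\gamma$, and so leaves
$\kappa_s$ unchanged, as well as $K$ and $dA$.

\section{Peaks and their interior angles}
\label{sec:peak}

\begin{definition}[Peaks]
 Let $p\in\Sigma$ be a point other than an $A_2$-point.
 It is a {\em peak\/} if $\psi_p$ has rank one and, near $p$, the set
 $\Sigma$ is the union of $\{p\}$ and finitely many (possibly no)
 $C^1$-regular arcs issuing from $p$, all of whose other points are
 $A_2$-points.
 We call these arcs the {\em branches\/} at $p$.
\end{definition}

\begin{lemma}\label{lem:box}
 There are positively oriented coordinates $(u,v)$ centered at a peak $p$
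 such that $\psi_v\ne0$ everywhere and $\psi_u=0$ on $\Sigma$.
 In these coordinates, there are arbitrarily small rectangles
 $R=[-a,a]\times[-b,b]$ for which $(\Sigma\cap R)\setminus\{p\}$ is a
 disjoint union of smooth graphs $u=h(v)$, one for each branch, where
 $|h|<a$ and $h$ is defined on $(0,b]$ or on $[-b,0)$.
\end{lemma}
\begin{proof}
 Take a local section $\xi$ of $\E$ such that $\xi(p)$ spans the image of
 $\psi_p$.
 The $1$-form $X\mapsto\inner{\psi(X)}{\xi}$ has no zeros near $p$, so its
 kernel is a line field, which contains all null vectors.
 Coordinates whose $u$-curves are the integral curves of this line field
 satisfy the first assertion.

 On a branch $(u(t),v(t))$, the velocity is not null for $t>0$, that is,
 $\dot v\neq0$.
 So the branch is a graph $u=h(v)$ on one side of $v=0$, and $h\to0$ as
 $v\to0$.
 Two such graphs which meet coincide on their common interval: the set
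 where they agree is closed, and it is open because $\Sigma$ is a smooth
 curve near an $A_2$-point.
 Given a small $a$, it remains to take $b$ small enough.
\end{proof}

We call such an $R$ a {\em box\/} at $p$.
The set $\Sigma$ misses its {\em vertical sides\/} $u=\pm a$ and is
transversal to its {\em horizontal sides\/} $v=\pm b$.
Along a branch we have $\psi(\dot\gamma)=\dot v\,\psi_v$, so
$\kappa_s\,d\tau$ is the restriction of the smooth form $\rho(\psi_v)$ to a
$C^1$-arc.
In particular, $\kappa_s\,d\tau$ is absolutely integrable up to the peak.

\begin{definition}[Interior angles, \cite{SUY2}]\label{def:angle}
 The branches divide a small punctured neighborhood of $p$ into
 {\em singular sectors}.
 Cut a sector, by $C^1$-regular curves leaving $p$ with non-null velocity,
 into pieces whose opening angles in the $uv$-plane are less than $\pi$.
 Let $\gamma_0,\dots,\gamma_n$ be the successive sides of the pieces
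 ($\gamma_n=\gamma_0$ if there are no branches).
 The {\em interior angle\/} of the sector is
 \[
   \sum_{j=1}^n\arccos\inner{\Psi_{j-1}}{\Psi_j},\qquad\text{where}\quad
   \Psi_j:=\lim_{t\to+0}
     \frac{\psi(\dot\gamma_j(t))}{|\psi(\dot\gamma_j(t))|}.
 \]
 We write $\alpha_\pm(p)$ for the total interior angle of the sectors
 lying in $M_\pm$.
 The peak is {\em positive\/} if $\alpha_+(p)>\alpha_-(p)$, and
 {\em negative\/} if $\alpha_+(p)<\alpha_-(p)$.
\end{definition}

The proof of Theorem~\ref{thm:A} will show that these limits exist and that
the choice of cuts does not matter.
We can now state the two main theorems of \cite{SUY2}.

\begin{maintheorem}\label{thm:A}
 At every peak $p$ of a coherent tangent bundle,
 \[
   \alpha_+(p)+\alpha_-(p)=2\pi,\qquad
   \alpha_+(p)-\alpha_-(p)\in\{2\pi,0,-2\pi\}.
 \]
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
 Suppose that every singular point of a coherent tangent bundle $\E$ over a
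 closed oriented $2$-manifold $M^2$ is an $A_2$-point or a peak.
 Let $P_+$ and $P_-$ be the sets of positive and negative peaks.
 Then \eqref{eq:signed} and \eqref{eq:unsigned} hold, and both sides of
 \eqref{eq:signed} equal $\chi^{}_\E$.
\end{maintheorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
 Each $\gamma_j$ in Definition~\ref{def:angle} has $\dot v\ne0$ for small
 $t>0$, and so enters one of the half-planes $\pm v>0$.
 Since $\psi_u$ vanishes at $p$ and along the branches,
 $\Psi_j=\pm\psi_v(p)/|\psi_v(p)|$ with the same sign.
 Hence a piece contributes $\pi$ if its sides enter opposite half-planes,
 and $0$ otherwise.
 As its opening angle is less than $\pi$, the piece contains exactly one
 half of the $u$-axis in the first case, and none in the second.
 So the interior angle of a sector is $\pi$ times the number of half-axes
 in it.
 In a box, an open half-axis together with the vertical side that it meets
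 is connected and misses $\Sigma$. Therefore
 \begin{equation}\label{eq:alpha}
   \alpha_\pm(p)=\pi\cdot
   \#\{\text{vertical sides of a box at $p$ which lie in $M_\pm$}\}.
 \end{equation}
 Each of the two vertical sides lies in $M_+$ or in $M_-$, and the theorem
 follows.
\end{proof}

\begin{example}
 For the swallowtail $(3u^4+u^2v,4u^3+2uv,v)$, the singular set is the
 parabola $6u^2+v=0$ and $\partial_u$ is null on it.
 Both vertical sides of a box lie in the sector $6u^2+v>0$.
 This sector has interior angle $2\pi$, and the other one has interior
 angle $0$.
\end{example}

\section{A Gauss-Bonnet formula for $M_+$ and $M_-$}
\label{sec:half}

From now on, we assume the hypothesis of Theorem~\ref{thm:B}.
The set $P$ of peaks is closed and discrete, hence finite.
By compactness and Lemma~\ref{lem:box}, $\Sigma\setminus P$ consists of
finitely many circles and open arcs.
Let $N$ be the number of these arcs.
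We shall use the classical Gauss-Bonnet theorem in the following form
(see \cite[\S4-5]{dC} or \cite[Chapter 7]{O}).

\begin{fact}\label{fact:GB}
 Let $W$ be a compact region with piecewise smooth boundary in an oriented
 surface with a smooth Riemannian metric $g$.
 Orient $\partial W$ so that $W$ lies on its left, and suppose that the
 exterior angles $\varepsilon_i$ at the corners lie in $(-\pi,\pi)$. Then
 \[
   2\pi\chi(W)=\int_WK_g\,dA_g+\int_{\partial W}k_g\,d\ell
      +\sum_i\varepsilon_i,
 \]
 where $K_g$, $dA_g$, $k_g$ and $d\ell$ are the Gaussian curvature, area
 form, geodesic curvature and length element of $g$.
\end{fact}

Fix a Riemannian metric $g$ on $M^2$ which equals $du^2+dv^2$ near each
peak, in the coordinates of Lemma~\ref{lem:box}.
We also write $J$ for the rotation of $TM^2$ by $\pi/2$, and define
$\rho_g$ like $\rho$, using $g$ and its Levi-Civita connection.
It satisfies \eqref{eq:rotate}, and
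\[
   d\rho_g(X)=-K_g\,dA_g,\qquad \rho_g(\dot\gamma)=k_g\,d\ell .
\]
Along a curve $\gamma$ of $A_2$-points with $M_+$ on its left, let $e$ be
the $g$-unit vector perpendicular to the null direction with
$g(e,\dot\gamma)>0$, and let
\[
   \phi\in(-\pi/2,\pi/2)
\]
be the oriented angle from $e$ to $\dot\gamma$.
Both are single-valued and smooth, since $\dot\gamma$ is never null.

\begin{lemma}\label{lem:theta}
 There is a smooth $1$-form $\theta$ on a neighborhood of $M_+\cup\Sigma$
 such that
 \begin{align}
   K_g\,dA_g&=K\,d\hat A+d\theta,\label{eq:dtheta}\\
   k_g\,d\ell+\theta&=\kappa_s\,d\tau+d\phi
      \qquad\text{along $\Sigma\setminus P$}.\label{eq:edge}
 \end{align}
\end{lemma}
\begin{proof}
 Consider twice the complex linear part of $\psi$,
 \[
    \Phi:=\psi-J\psi J\colon TM^2\longrightarrow\E .
 \]
 It satisfies $\Phi J=\psi J+J\psi=J\Phi$, and
 \[
    |\Phi(X)|^2=|\psi(X)|^2+|\psi(JX)|^2+2\,d\hat A(X,JX).
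 \]
 If $X\ne0$ is a vector at a point of $M_+\cup\Sigma$, the last term is
 non-negative, and the first two are not both zero because $\psi$ has rank
 at least one.
 So $\Phi$ is an isomorphism over a neighborhood of $M_+\cup\Sigma$.
 There we put
 \[
    \theta:=\rho\bigl(\Phi(X)\bigr)-\rho_g(X),
 \]
 where $X$ is any local nowhere vanishing vector field.
 Since $\Phi$ commutes with $J$, rotating or rescaling $X$ changes the two
 terms equally, by \eqref{eq:rotate}.
 Hence $\theta$ is well defined, and along a curve it can be computed from
 any nowhere vanishing vector field along that curve.
 Now \eqref{eq:dtheta} follows from \eqref{eq:structure}.

 Along $\Sigma\setminus P$, the vector $Je$ is null.
 So $\Phi(e)=\psi(e)$, which is a positive multiple of
 $\psi(\dot\gamma)$.
 Taking $X=e$ and using \eqref{eq:rotate} and \eqref{eq:kappa}, we get
 $\theta=\kappa_s\,d\tau-(k_g\,d\ell-d\phi)$, which is \eqref{eq:edge}.
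\end{proof}

Choose disjoint boxes, one at each peak, so small that $g=du^2+dv^2$ on
them.
Let $W_\pm$ be $M_\pm\cup\Sigma$ with the interiors of the boxes removed.
By Lemma~\ref{lem:box}, $W_\pm$ is a compact region with piecewise smooth
boundary.
This boundary consists of segments on the sides of the boxes and of
\[
    \Sigma':=W_+\cap W_-\subset\Sigma\setminus P,
\]
which is a disjoint union of circles and $N$ compact arcs.

For a box $R$, each component of $R\setminus\Sigma$ is a topological
triangle without its two sides through the peak, or else the punctured box.
In either case it deformation retracts onto its intersection with
$\partial R$.
So $M_\pm$ deformation retracts onto $W_\pm\setminus\Sigma'$.
Removing boundary points does not change the homotopy type of a surface,
and hence
\begin{equation}\label{eq:chi}
    \chi(W_\pm)=\chi(M_\pm).
\end{equation}

\begin{proposition}\label{prop:half}
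 For each choice of sign,
 \[
   2\pi\chi(M_\pm)=\int_{M_\pm}K\,dA+\int_\Sigma\kappa_s\,d\tau
       +\pi N-\sum_{p\in P}\alpha_\pm(p).
 \]
\end{proposition}
\begin{proof}
 By reversing the orientation of $\E$, it suffices to treat $M_+$.
 We apply Fact~\ref{fact:GB} to $W_+$, and use Lemma~\ref{lem:theta} and
 Stokes' theorem.
 Since $k_g=0$ on the sides of the boxes, we obtain
 \begin{equation}\label{eq:W}
   2\pi\chi(W_+)=\int_{W_+}K\,dA+\int_{\Sigma'}\kappa_s\,d\tau
     +\int_{\partial W_+\setminus\Sigma'}\theta
     +\Bigl(\int_{\Sigma'}d\phi+\sum_i\varepsilon_i\Bigr).
 \end{equation}
 Let us evaluate the term in parentheses.
 The circles in $\Sigma'$ contribute nothing.
 The corners of $W_+$ are the ends of the $N$ arcs and those vertices of
 the boxes which lie in $M_+$.

 At either end of an arc, $\partial W_+$ turns left, from or onto a
 horizontal side.
 This side has the null direction there, so it is perpendicular to $e$.
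 Thus $\partial W_+$ turns from $-Je$ to $\dot\gamma$ at the initial point,
 and from $\dot\gamma$ to $Je$ at the terminal point.
 If $\phi_0$ and $\phi_1$ are the values of $\phi$ at these points, the arc
 and its two corners contribute
 \[
    \Bigl(\frac\pi2+\phi_0\Bigr)+(\phi_1-\phi_0)
       +\Bigl(\frac\pi2-\phi_1\Bigr)=\pi .
 \]

 At a vertex of a box, the exterior angle of $W_+$ is $-\pi/2$.
 The vertices lying in $M_+$ are the ends of the vertical sides lying in
 $M_+$.
 By \eqref{eq:alpha}, those of the box at $p$ contribute $-\alpha_+(p)$.

 The term in parentheses is therefore $\pi N-\sum_{p}\alpha_+(p)$, and the
 left-hand side of \eqref{eq:W} is $2\pi\chi(M_+)$ by \eqref{eq:chi}.
 Now let the boxes shrink to the peaks, keeping $g$ and $\theta$ fixed.
 The integral of $\theta$ tends to $0$, because $\theta$ is bounded on the
 compact set $M_+\cup\Sigma$ and the perimeters of the boxes tend to $0$.
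 The first two integrals tend to those over $M_+$ and $\Sigma$, by absolute
 integrability.
\end{proof}

\section{The proof of Theorem~\ref{thm:B}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
 Subtracting and adding the two formulas of Proposition~\ref{prop:half},
 and using Theorem~\ref{thm:A}, we get
 \begin{align*}
  2\pi\bigl(\chi(M_+)-\chi(M_-)\bigr)
     &=\int_{M^2}K\,d\hat A-2\pi(\#P_+-\#P_-),\\
  2\pi\bigl(\chi(M_+)+\chi(M_-)\bigr)
     &=\int_{M^2}K\,dA+2\int_\Sigma\kappa_s\,d\tau+2\pi(N-\#P).
 \end{align*}
 The first identity is \eqref{eq:signed}, whose left-hand side is
 $\chi^{}_\E$ by Section~\ref{sec:setting}.
 The set $W_+\cup W_-$ is $M^2$ with $\#P$ open discs removed, and
 $\chi(W_+\cap W_-)=N$.
 Hence \eqref{eq:chi} gives
 \[
    \chi(M^2)-\#P=\chi(M_+)+\chi(M_-)-N,
 \]
 which turns the second identity into \eqref{eq:unsigned}.
\end{proof}

\begin{remark}
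 Condition \eqref{eq:coherent} served only to identify the function $K$ in
 \eqref{eq:structure} with the Gaussian curvature of $ds^2$.
 If $K$ is defined by \eqref{eq:structure} instead, the same proof applies
 to every metric connection $D$ and every homomorphism $\psi$ whose
 singular points are $A_2$-points and peaks.
 When all peaks are intrinsic swallowtails, this extension was noted in
 \cite[Section 3]{SUY3}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ABCGS}
 A. Agrachev, U. Boscain, G. Charlot, R. Ghezzi and M. Sigalotti,
 {\em Two-dimensional almost-Riemannian structures with tangency points},
 Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 27} (2010), 793--807;
 arXiv:0908.2564.
\bibitem{dC}
 M. P. do Carmo,
 {\em Differential Geometry of Curves and Surfaces}, Prentice-Hall, 1976.
\bibitem{DZ}
 W. Domitrz and M. Zwierzy\'nski,
 {\em The Gauss-Bonnet theorem for coherent tangent bundles over surfaces
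 with boundary and its applications},
 J. Geom. Anal. {\bf 30} (2020), 3243--3274; arXiv:1802.05557.
\bibitem{EW}
 J. Eells and J. C. Wood,
 {\em Restrictions on harmonic maps of surfaces},
 Topology {\bf 15} (1976), 263--266.
\bibitem{K}
 M. Kossowski,
 {\em The Boy-Gauss-Bonnet theorems for $C^\infty$-singular surfaces with
 limiting tangent bundle},
 Ann. Global Anal. Geom. {\bf 21} (2002), 19--29.
\bibitem{LLR}
 R. Langevin, G. Levitt and H. Rosenberg,
 {\em Classes d'homotopie de surfaces avec rebroussements et queues
 d'aronde dans $\R^3$},
 Canad. J. Math. {\bf 47} (1995), 544--572.
\bibitem{O}
 B. O'Neill,
 {\em Elementary Differential Geometry}, revised 2nd ed.,
 Academic Press, 2006.
\bibitem{SUY1}
 K. Saji, M. Umehara and K. Yamada,
 {\em The geometry of fronts},
 Ann. of Math. {\bf 169} (2009), 491--529; arXiv:math/0503236.
\bibitem{SUY2}
 K. Saji, M. Umehara and K. Yamada,
 {\em Behavior of corank one singular points on wave fronts},
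 Kyushu J. Math. {\bf 62} (2008), 259--280; arXiv:0704.2810.
\bibitem{SUY3}
 K. Saji, M. Umehara and K. Yamada,
 {\em Coherent tangent bundles and Gauss-Bonnet formulas for wave fronts},
 J. Geom. Anal. {\bf 22} (2012), 383--409; arXiv:0910.3456.
\bibitem{SUY4}
 K. Saji, M. Umehara and K. Yamada,
 {\em An index formula for a bundle homomorphism of the tangent bundle into
 a vector bundle of the same rank, and its applications},
 J. Math. Soc. Japan {\bf 69} (2017), 417--457; arXiv:1202.3854.
\end{thebibliography}
\end{document}
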